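# One Coding Scheme Achieves the Capacity of a Class of Gaussian Interference Relay Channels to Within 5/7 Bit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-user Gaussian Interference Relay Channel (IRC) whose in-band relay hears a single source. Bassi, Piantanida and Yang determined its capacity region to within 1.5 bits per user by switching among three schemes, and asked whether one scheme is enough. We show that one partial decode-and-forward scheme, with Gaussian codebooks and no compression, is within 5/7 bit for all channel gains. When the relay hears the source with at most half the SNR of the interfered destination, the gap is 1/2 bit, which is optimal for this scheme. The same scheme achieves a constant gap when each source has its own relay and all nodes have several antennas. Both results rest on new outer bounds.

## I. Introduction

A relay installed for one link also affects its neighbors. Its transmission adds to their interference, but it may help them decode that interference, and the source may cancel part of it in the air. All three effects already occur with two links and one relay that listens to one source. Since the exact capacity of this network is unknown, one looks for a coding scheme whose distance to capacity is small for all channel gains.

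### A. Related Work

For the real Gaussian Interference Channel (IC), the rate-splitting scheme of Han and Kobayashi [2] is within 1/2 bit of capacity, as shown by Etkin, Tse and Wang [3]. Their genie argument was generalized in [4], and the multi-antenna IC is treated in [5]. For the relay channel, decode-and-forward (DF) and compress-and-forward (CF) are due to Cover and El Gamal [6]. DF is within 1/2 bit of capacity [7], and partial DF achieves a constant gap with several antennas [8].

For networks with both interference and relaying, out-of-band relays are studied in [9]. The generalized degrees of freedom of a symmetric IRC whose relay hears both sources are studied in [10].

The closest work is that of Bassi, Piantanida and Yang [1], on the scalar model of this paper. They obtain gaps of 1, 1.5 and 1.32 bits with full DF, partial DF and CF, each in its own SNR regime. They leave open whether a single scheme can cover all regimes. We know of no later improvement for this model.

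### B. Contribution and Outline

We answer their question in the affirmative and reduce the uniform gap from 1.5 bits to 5/7 bit. We also extend the constant-gap result to two relays and any number of antennas.

Our scheme adds to the partial DF scheme of [1] a common layer that the relay does not decode. This makes CF unnecessary. We keep the binning step of [1], written in dirty-paper form [11], and balance its cost against the power left for new information. Each destination selects the interfering layers it decodes, in the spirit of [12].

The scalar converse extracts a common rate and a private power from an arbitrary code of user 2 by taking a tangent to its entropy power. This uses Costa's concavity theorem [13], which was applied to the IC in [14], [15]. A related comparison with superposition codes appears in [16]. We also refine an argument of Zamir and Erez [17] by means of the I-MMSE identity [18].

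Section II defines the model. Sections III and IV give the outer and inner bounds, and Section V gives the gaps. The longer proofs are in the appendices.

### Notation and Conventions

Logarithms are to base 2, and $x^+=\max\{x,0\}$. We write $\mathsf C[x]=\frac12\log(1+x)$, and $\mathsf C[\mathbf A]=\frac12\log\det(\mathbf I+\mathbf A)$ for a matrix. For a sequence $Y$ of $n$ vectors in $\mathbb R^d$, let
$$\bar h(Y|\cdot)=\tfrac1n h(Y|\cdot)-\tfrac d2\log(2\pi e).$$
Throughout, $(k,j)\in\{(1,2),(2,1)\}$.

## II. Problem Definition

*Side $k$* consists of source $k$ and relay $k+2$, with joint input $\underline X_k=(X_k,X_{k+2})$. The *vector IRC* is the real channel
$$Y_k=\mathbf H_{kk}\underline X_k+\mathbf H_{kj}\underline X_j+Z_k,\qquad Y_{k+2}=\mathbf G_k\underline X_k+Z_{k+2},$$
where $\mathbf G_k$ vanishes on the relay's own antennas. The noises are independent and standard Gaussian, and each transmitter has average power at most 1.

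Source $k$ encodes a uniform message $M_k$ of rate $R_k$ for destination $k$. A relay's input is a function of its strictly past observations. The interference signal of side $k$ is $S_k=\mathbf H_{jk}\underline X_k+Z_j$. Let $N$ be the largest number of receive antennas at any node. We drop the side index when only one side is involved.

The *scalar IRC* of [1] has single antennas and no relay 4:
$$\begin{aligned}
Y_1&=h_{11}X_1+h_{12}X_2+h_{13}X_3+Z_1,\\
Y_2&=h_{21}X_1+h_{22}X_2+h_{23}X_3+Z_2,\\
Y_3&=h_{31}X_1+Z_3.
\end{aligned}$$
Its SNRs are $\mathsf S_{ij}=h_{ij}^2$.

An achievable region is *within $\Delta$ bits of capacity* if it contains $((R_1-\Delta)^+,(R_2-\Delta)^+)$ for every achievable pair $(R_1,R_2)$.

## III. Outer Bounds

### A. The Vector IRC

The bounds are indexed by five *states*, $\varnothing,\wedge,\mathrm{com},\mathrm{rel},\vee$. In Section IV they will stand for knowing no layer, the layer that is both common and relayed, the common layers, the relayed layers, and the layers that are common or relayed.

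For side $k$, take $\underline X_k\sim\mathcal N(0,\mathbf\Sigma)$ and numbers $s,u,t$. Put $\mathbf Q=\operatorname{Cov}(\underline X_k|X_{k+2})$ and $\mathbf Q'=\operatorname{Cov}(\underline X_k|X_{k+2},S_k)$, and define:

| $\sigma$ | $\theta_\sigma$ | $\mathbf K_\sigma$ | $\lambda_\sigma$ | $\mathbf J_\sigma$ |
|---|---|---|---|---|
| $\varnothing$ | $0$ | $\mathbf\Sigma$ | $s$ | $\mathbf\Sigma$ |
| $\wedge$ | $s+u-t+N$ | $\mathbf K_{\rm com}+\mathbf K_{\rm rel}$ | $t-u$ | $\mathbf K_{\rm rel}$ |
| com | $s$ | $\operatorname{Cov}(\underline X_k\mid S_k)$ | $0$ | $\mathbf 0$ |
| rel | $u$ | $\operatorname{Cov}(\underline X_k\mid X_{k+2},Y_{k+2})$ | | |
| $\vee$ | $t$ | $\operatorname{Cov}(\underline X_k\mid X_{k+2},Y_{k+2},S_k)$ | | |

Below, $\sigma$ ranges over all five states and $\tau$ over the first three.

**Theorem 1 (vector outer bound).** Let $(R_1,R_2)$ be achievable and $\epsilon>0$. For each side there are a matrix $\mathbf\Sigma$ meeting the power constraints and numbers $s,u,t$ with
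$$0\le u\le t\le s+u,\qquad u\le\mathsf C[\mathbf{GQG}^T],\qquad t-s\le\mathsf C[\mathbf{GQ}'\mathbf G^T],\tag{1}$$
such that, for all $k,\sigma,\tau$,
$$R_k-\epsilon\le\theta_{k\sigma}-\lambda_{j\tau}+\mathsf C\big[\mathbf H_{kk}\mathbf K_{k\sigma}\mathbf H_{kk}^T+\mathbf H_{kj}\mathbf J_{j\tau}\mathbf H_{kj}^T\big].\tag{2}$$

*Proof:* See Appendix A. ∎

### B. The Scalar IRC

For $\rho\in[-1,1]$ and $\bar\rho=\sqrt{1-\rho^2}$, define the effective gains
$$\mathbf a=\binom a{a'}=\binom{\bar\rho h_{11}}{h_{13}+\rho h_{11}},\qquad \mathbf c=\binom c{c'}=\binom{\bar\rho h_{21}}{h_{23}+\rho h_{21}},\qquad g=\bar\rho^2\mathsf S_{31}.$$
Put $q=1/(1+c^2)$ and $\mathbf K=(\mathbf I+\mathbf{cc}^T)^{-1}$. For $r\ge0$ and $\nu\in[0,1]$, let
$$\begin{aligned}
E_0(A)&=\mathsf C[A+\mathsf S_{12}]-\mathsf C[\nu\mathsf S_{12}]-r,\\
E_1(A)&=\mathsf C\big[A/(1+\nu\mathsf S_{12})\big],\\
D_\delta(B)&=\min\big\{\mathsf C[B+\mathsf S_{22}],\ r+\delta+\mathsf C[B+\nu\mathsf S_{22}]\big\}.
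\end{aligned}$$
Finally, let $\kappa_\mu=\frac12\log\frac{\mu}{1-e^{-\mu}}$. We have $\kappa_1<0.331$ and $\kappa_2<\frac12\log\frac73$.

**Theorem 2 (scalar outer bound).** Let $(R_1,R_2)$ be achievable and $\epsilon>0$. There are $\rho,r,\nu$ as above, a number $s\ge0$, and a nondecreasing function $\phi$ such that, for all $x\ge\max\{1,g\}$ and $\mu\ge1$,
$$\phi(x)\le\mathsf C[x],\qquad\phi(x+c^2)\le s+\mathsf C[qx],\tag{3}$$
and
$$R_1-\epsilon\le\theta+\min\{E_0(A),\,E_1(A/\mu)+\kappa_\mu\},\tag{4a}$$
$$R_1-\epsilon\le\phi(x)+\min\{E_0(a^2/x),\,E_1(a^2/x)\},\tag{4b}$$
$$R_2-\epsilon\le D_0(0),\tag{4c}$$
$$R_2-\epsilon\le D_0(c^2/x)-\phi(x+c^2)+\phi(x),\tag{4d}$$
$$R_2-\epsilon\le D_{\kappa_1}(\|\mathbf c\|^2)-s.\tag{4e}$$
Here (4a) holds for both $(\theta,A)=(0,\|\mathbf a\|^2)$ and $(\theta,A)=(s,\mathbf a^T\mathbf{Ka})$.

*Proof:* See Appendix B. ∎

*Remark 1.* Several bounds in [1] reveal $X_2$ to destination 1, and so charge nothing for the private signal of user 2. In Theorem 2 that signal remains as the noise $\nu\mathsf S_{12}$. A code can make $\nu$ small only by tightening the bounds on $R_2$ or increasing $r$.

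## IV. Inner Bound

Each source splits its message into four layers, carried by signals $F_0,\dots,F_3$. Layers 0 and 1 are common, so the other destination may decode them. The relay decodes layers 0 and 2. In the next block, source and relay send these two layers again through signals $U$ and $W$.

For each side, choose independent centered Gaussian vectors $U,W,F_0,\dots,F_3$, possibly degenerate, with the $F_i$ supported on the source's antennas. The input
$$\underline X=U+W+F_0+F_1+F_2+F_3$$
must meet the power constraints. Choose also $V=F_0+\mathbf LW$, where $\mathbf L$ maps into the source's antennas and $I_b=I(V;W)$ is finite. Finally, choose layer rates $r_0,r_1,r_2\ge0$ with
$$r_2\le I(F_2;Y_{k+2}|U,W,F_0),\qquad r_0+r_2\le I(F_0,F_2;Y_{k+2}|U,W).\tag{5}$$
Each state is assigned a set of known signals and a rate:

| $\sigma$ | $\mathcal A_\sigma$ | $\Theta_\sigma$ |
|---|---|---|
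| $\varnothing$ | none | $0$ |
| $\wedge$ | $U,V$ | $r_0+I_b$ |
| com | $U,V,F_1$ | $r_0+r_1+I_b$ |
| rel | $U,V,W,F_2$ | $r_0+r_2$ |
| $\vee$ | $U,V,W,F_1,F_2$ | $r_0+r_1+r_2$ |

Let $\mathcal A_*$ contain all signals of the side, and put $I_k(\sigma,\tau)=I(\underline X_1,\underline X_2;Y_k|\mathcal A_{k\sigma},\mathcal A_{j\tau})$.

**Theorem 3 (four-layer partial DF).** Every nonnegative pair satisfying
$$R_k\le\Big[\min_{\sigma,\tau}\big\{\Theta_{k\sigma}-(\Theta_{j,\rm com}-\Theta_{j\tau})+I_k(\sigma,\tau)-I_k(*,\mathrm{com})\big\}\Big]^+,\quad k=1,2,\tag{6}$$
is achievable.

*Proof:* See Appendix C. ∎

Let $\mathcal R$ be the closure of the union of these regions over all parameter choices. It is described by log-determinants in finitely many real parameters.

## V. Constant Gap Results and Discussion

### A. The Scalar IRC to Within 5/7 Bit

**Theorem 4.** For every scalar IRC, $\mathcal R$ is within $5/7$ bit of capacity. It is within $9/16$ bit if $\mathsf S_{31}\le\mathsf S_{21}$, and within $1/2$ bit if $\mathsf S_{31}\le\mathsf S_{21}/2$.

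*Proof:* See Appendix D. ∎

The gap improves in every regime of [1]:

| SNR regime | Gap in [1] | Theorem 4 |
|---|---|---|
| $\mathsf S_{31}\le\mathsf S_{21}/2$ | 1.32 (CF) | 1/2 |
| $\mathsf S_{31}\le\mathsf S_{21}$ | 1.32 (CF) | 9/16 |
| $\mathsf S_{31}\ge\mathsf S_{11}$ | 1 (full DF) | 5/7 |
| $\mathsf S_{31}\ge\mathsf S_{21}$ | 1.5 (partial DF) | 5/7 |

**Proposition 1.** No uniform gap below $1/2$ bit holds for $\mathcal R$, even on channels with $\mathsf S_{31}\le\mathsf S_{21}/2$.

*Proof:* Take $\mathsf S_{11}=\mathsf S_{31}=\mathsf S$, $\mathsf S_{21}=2\mathsf S$ and $h_{12}=0$. Let $w=\operatorname{Var}(F_1+F_3)$ on side 1. By (5), $r_0+r_2\le\mathsf C[\mathsf S]-\mathsf C[\mathsf Sw]$. The term $(\mathrm{rel},\mathrm{com})$ of (6) then gives $R_1\le\mathsf C[\mathsf S]$. As $\mathsf S_{13}\to\infty$, CF achieves rates tending to $\mathsf C[2\mathsf S]$ [6]. The difference tends to $1/2$ as $\mathsf S\to\infty$. ∎

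### B. Two Relays and Several Antennas

**Theorem 5.** For every vector IRC, $\mathcal R$ is within $\frac N2\log72<3.1N$ bits of capacity.

*Proof:* See Appendix E. ∎

This gap does not depend on the numbers of transmit antennas. The proof uses no binning, and one formula gives the covariances for all channel matrices.

## VI. Summary and Concluding Remarks

One partial DF scheme achieves the capacity region of the scalar IRC to within 5/7 bit, and that of the two-relay vector IRC to within a constant gap.

The natural target for the scalar IRC is 1/2 bit for all gains, matching the classical gaps for the IC and the relay channel. We have proved this only for $\mathsf S_{31}\le\mathsf S_{21}/2$. Over all gains, the worst-case gap of the scheme lies between 1/2 and 5/7. Our upper bound shares four losses equally between the two users:

- 1/2 bit for the layer that the relay treats as noise;
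- 1/2 bit for the private signal of user 1 at destination 2;
- $\kappa_1$ for replacing the code of user 2 by a Gaussian one;
- $\frac12\log\frac87$ for letting source 1 cancel the relay's private signal.

Reaching 1/2 bit by this route would require showing that these losses cannot all be incurred in full on the same channel.

## Appendix A: Proof of Theorem 1 (Vector Outer Bound)

By Fano's inequality, there is a code of some length $n$ with $R_k-\epsilon\le\frac1nI(M_k;Y_k)$ for both users. In Appendices A and B, signals without a time index denote whole sequences.

Let the genie $\Gamma_k$ be a function of $(M_k,Z_{k+2},Z_j)$, and let $\Gamma_j$ be a function of $(M_j,Z_{j+2})$. Each may also use its own independent noise. Then $(M_k,\underline X_k,\Gamma_k)$ is independent of $(S_j,\Gamma_j)$, so
$$h(Y_k|M_k,\Gamma_k,\Gamma_j)\ge h(Y_k|M_k,\underline X_k,\Gamma_k,\Gamma_j)=h(S_j|\Gamma_j).$$
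Giving both genies to destination $k$ yields
$$R_k-\epsilon\le\tfrac1nI(M_k;\Gamma_k)+\bar h(Y_k|\Gamma_k,\Gamma_j)-\bar h(S_j|\Gamma_j).\tag{7}$$

For side $k$, set $\mathbf\Sigma=\frac1n\sum_i\mathbb E[\underline X_{ki}\underline X_{ki}^T]$ and
$$s=\bar h(S_k),\qquad u=\bar h(Y_{k+2}),\qquad t=\bar h(S_k,Y_{k+2}).$$
The message and $Y_{k+2}$ determine $\underline X_k$. Hence
$$I(M_k;S_k)\le ns,\qquad I(M_k;Y_{k+2})=nu,\qquad I(M_k;S_k,Y_{k+2})=nt.$$
Also $I(S_k;Y_{k+2})=n(s+u-t)$. This gives $0\le u\le t\le s+u$.

At each time the inputs are independent of the current noises. The time-averaged second moments of inputs and outputs therefore agree with those of the Gaussian model in Section III-A. So its linear estimators, applied symbol by symbol, have the same averaged error matrices on the code.

The relay's past observations determine its current input, so
$$h(Y_{k+2})\le\sum_ih(Y_{k+2,i}|X_{k+2,i}),\qquad h(Y_{k+2}|S_k)\le\sum_ih(Y_{k+2,i}|X_{k+2,i},S_{ki}).$$
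The Gaussian maximum-entropy bound and the concavity of $\log\det$ now give the rest of (1).

For $\sigma=\varnothing,\mathrm{com},\mathrm{rel},\vee$, take $\Gamma_k$ to be a constant, $S_k$, $Y_{k+2}$ and $(S_k,Y_{k+2})$, respectively. For $\tau=\varnothing,\wedge,\mathrm{com}$, take $\Gamma_j$ to be a constant, $Y_{j+2}$ and $\underline X_j$. Then $\frac1nI(M_k;\Gamma_k)\le\theta_{k\sigma}$ and $\bar h(S_j|\Gamma_j)=\lambda_{j\tau}$.

Subtract the two linear estimates from $Y_k$. What remains is the sum of $Z_k$ and two estimation errors, and these three terms are independent. The maximum-entropy bound in (7) gives (2).

For $\sigma=\wedge$, let $T=\mathbf H_{kk}\underline X_k$ and $\Gamma_k=T+\tilde Z$. Here $\tilde Z$ is independent i.i.d. Gaussian noise with covariance $\eta\mathbf I+\mathbf H_{kk}\mathbf K_\wedge\mathbf H_{kk}^T$ and $\eta>0$. Since $\Gamma_k$ depends on the other signals only through $T$,
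$$\begin{aligned}
I(M_k;\Gamma_k)\le I(T;\Gamma_k)&=I(S_k;\Gamma_k)+I(T;\Gamma_k|S_k)\\
&\le I(S_k;Y_{k+2})+I(T;\Gamma_k|Y_{k+2})+I(T;\Gamma_k|S_k).
\end{aligned}$$
The error matrix of $T$ given either $S_k$ or $Y_{k+2}$ is dominated by the covariance of $\tilde Z$. So each of the last two terms is at most $nN/2$, and the total is at most $n\theta_\wedge$. Use $\Gamma_k$ as the estimate of $T$ in (7), and let $\eta\to0$. ∎

## Appendix B: Proof of Theorem 2 (Scalar Outer Bound)

### A. The Code of User 2

**Lemma 1.** There are $r\ge0$ and $\nu\in[0,1]$ with $\bar h(S_2)=r+\mathsf C[\nu\mathsf S_{12}]$ and the following property. Let $\tilde Z$ be independent of $X_2$, with a density and average power at most $B>0$. For all real $b$ and all $\mu>0$,
$$\bar h(bX_2+\tilde Z)\le\tfrac12\log(B+b^2),\tag{8a}$$
$$\bar h(bX_2+\tilde Z)\le r+\tfrac12\log\frac{B+\mu\nu b^2}{1-e^{-\mu}}.\tag{8b}$$
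If $\tilde Z$ is i.i.d. $\mathcal N(0,B)$, then also
$$\bar h(bX_2+\tilde Z)\le r+\tfrac12\log(B+\nu b^2).\tag{8c}$$

*Proof:* Let $Y_\gamma=\sqrt\gamma X_2+Z$ with $Z$ independent and standard Gaussian. Put
$$\Phi(\gamma)=2^{2I(X_2;Y_\gamma)/n},\qquad m(\gamma)=\tfrac1n\mathbb E\|X_2-\mathbb E[X_2|Y_\gamma]\|^2.$$
Costa's theorem [13] states that $v\mapsto2^{2\bar h(X_2+\sqrt vZ)}$ is concave. Since $\Phi(\gamma)$ is $\gamma$ times this function at $v=1/\gamma$, the function $\Phi$ is concave too. The I-MMSE identity [18] states that $\Phi'=m\Phi$.

Write the tangent to $\Phi$ at $\gamma=\mathsf S_{12}$ as $2^{2r}(1+\nu\gamma)$. Its intercept is at least $\Phi(0)=1$, and its slope lies between $0$ and $\Phi'(0)\le1$. Thus $r\ge0$, $\nu\in[0,1]$, and
$$\Phi(\gamma)\le2^{2r}(1+\nu\gamma)\quad\text{for all }\gamma\ge0,\tag{9}$$
with equality at $\mathsf S_{12}$. This gives the value of $\bar h(S_2)$, and taking $\gamma=b^2/B$ gives (8c). Inequality (8a) is the maximum-entropy bound.

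For (8b) we may assume $b\ne0$. Let $P=2^{2\bar h(bX_2+\tilde Z)}$. By data processing,
$$h(bX_2+\tilde Z)\le I(X_2;Y_\gamma)+h(bX_2+\tilde Z|Y_\gamma).$$
Hence, for every $\gamma$,
$$P\le\Phi(\gamma)\big(B+b^2m(\gamma)\big)=B\Phi(\gamma)+b^2\Phi'(\gamma).$$
Multiply by $e^{B\gamma/b^2}$ and integrate over $[0,\mu b^2/B]$. This gives $P(1-e^{-\mu})\le B\,\Phi(\mu b^2/B)$, and (9) completes the proof. ∎

### B. The Code of User 1

Let $\rho=\frac1n\sum_i\mathbb E[X_{1i}X_{3i}]$, and define $\xi$ by
$$X_1=\bar\rho\,\xi+\rho X_3.\tag{10}$$
If $\bar\rho=0$, the power constraints force $X_1=\rho X_3$, and we take $\xi=0$. In either case the averaged second-moment matrix of $(\xi,X_3)$ is at most $\mathbf I$. Side 1 contributes $a\xi+a'X_3$ to $Y_1$, and $S_1=c\xi+c'X_3+Z_2$.

For $x\ge\max\{1,g\}$, raise the relay's observation to SNR $x$ by defining
$$O_x=\big(\bar\rho h_{31}\xi+Z_3,\ \sqrt{x-g}\,\xi+Z'\big),$$
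with $Z'$ independent and standard Gaussian. The first component is $Y_3-\rho h_{31}X_3$. By induction, $O_x^{i-1}$ determines $Y_3^{i-1}$ and $X_{3i}$. Together with $M_1$, it also determines $\xi_i$. Therefore
$$\phi(x):=\tfrac1nI(M_1;O_x)=\bar h(O_x)\le\mathsf C[x].$$

A further observation $b\xi+Z''$, with independent standard noise, can be rotated together with the second component of $O_x$. The result is $O_{x+b^2}$ and a sequence of independent noise. Thus $\phi$ is nondecreasing. Applying the same rotation to $S_1-c'X_3$ gives
$$\bar h(O_x,S_1)=\phi(x+c^2).\tag{11}$$

Put $s=\bar h(S_1)\ge0$. From $O_x^{i-1}$ and $S_{1i}$, estimate $\xi_i$ by $qc(S_{1i}-c'X_{3i})$. The error $q\xi_i-qcZ_{2i}$ has average power at most $q$, and it is independent of the noise in $O_{x,i}$. So $\bar h(O_x|S_1)\le\mathsf C[qx]$. With (11), this proves (3).

### C. The Rate Bounds

For (4a), apply (7) with $k=1$, with $\Gamma_2$ constant, and with $\Gamma_1$ constant or equal to $S_1$. Linear estimation leaves $h_{12}X_2+\tilde Z$, where $\tilde Z$ is independent of $X_2$ and has power at most $1+A$. Now use (8a), (8b) and
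$$1+A+\mu\nu\mathsf S_{12}\le\mu\,(1+\nu\mathsf S_{12}+A/\mu).$$

From $O_x$ one can compute $X_3$ and $\xi+Z_x$, where $Z_x$ is i.i.d. $\mathcal N(0,1/x)$ and independent of $(X_2,Z_1,Z_2)$. Hence
$$\bar h(Y_1|O_x)\le\bar h(h_{12}X_2+Z_1-aZ_x),\qquad\bar h(Y_2|O_x)\le\bar h(h_{22}X_2+Z_2-cZ_x).$$
Both perturbations are white Gaussian, so (8a) and (8c) apply. Take $\Gamma_1=O_x$ and $\Gamma_2$ constant in (7). For $k=1$ this gives (4b). For $k=2$ it gives (4d), by (11).

Finally, let $k=2$ with $\Gamma_2$ constant. Taking $\Gamma_1=\underline X_1$ gives (4c), by (8a) and (8c). Taking $\Gamma_1$ constant gives (4e), by (8a) and (8b) with $\tilde Z=S_1$ and $\mu=1$. ∎

## Appendix C: Proof of Theorem 3 (Four-Layer Partial DF)

By continuity, we may assume that the power constraints are strict, and that each inequality in (5) and (6) is strict unless its left side is zero.

Consider a side with rate $R$. If $r_0+r_1+r_2\le R$, give layer 3 the remaining rate $r_3$. Otherwise set $r_3=0$ and replace the other rates by
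$$r_1'=(R-r_0-r_2)^+,\qquad r_2'=(R-r_0-r_1)^+,\qquad r_0'=R-r_1'-r_2'.$$
For $i=1,2$ we have $r_i'\le r_i$ and $r_0'+r_i'=\min\{r_0+r_i,R\}$. Also $r_0'\ge\min\{r_0,R\}$.

So (5) still holds, and the differences $\Theta_{\rm com}-\Theta_\tau$ do not grow. For each $\sigma$, either $\Theta_\sigma$ does not decrease, or all layers outside $\sigma$ now have rate zero. In the second case, call $\sigma$ *void*. The terms of (6) with nonvoid $\sigma$ remain satisfied, and we drop the primes.

Write every Gaussian vector in coordinates on its support. Call a tuple of sequences *typical* if its empirical second moments are close to their nominal values. Log-densities are quadratic, so the usual covering and packing bounds [19] hold for this notion. Terms in exponents that vanish with the tolerance are omitted.

### A. Code Generation

In each block, a side sends messages $m_0,\dots,m_3$ of rates $r_0,\dots,r_3$. Let $d=(m_0,l)$, where the bin index $l$ has rate slightly above $I_b$. Bars denote indices of the preceding block, which take fixed values in the first block.

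Draw the following codewords i.i.d. from their marginal laws, independently of each other and afresh for each side and block:
$$u(\bar d),\quad w(\bar d,\bar m_2),\quad v(\bar d,d),\quad f_1(\bar d,m_1),\quad f_2(\bar d,\bar m_2,m_0,m_2),\quad f_3(\bar d,\bar m_2,m_1,m_3).$$

### B. Encoding Part

The source selects the first $l$ for which $(v,w)$ is typical, or $l=1$ if there is none. By the covering bound, such an $l$ exists with high probability. Source and relay send their coordinates of
$$u+w+(v-\mathbf Lw)+f_1+f_2+f_3.$$
The relay needs only $(\bar d,\bar m_2)$ to do so. A node stays silent if its word would violate the power constraint.

The remaining codewords and the noises are independent of $(v,w)$. So the transmitted codewords and the outputs are jointly typical with high probability.

After the last block, the two sides take turns sending their final $(d,m_2)$ to every destination they are connected to. The time required does not depend on the number of blocks, so the rate loss vanishes as that number grows.

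### C. Decoding Part

*Relay.* It knows $(\bar d,\bar m_2)$, and so can compute $l$ for every candidate $m_0$. It looks for the unique $(m_0,m_2)$ such that $(u,w,v,f_2)$ is typical with its observation.

Counting all bin indices, there are at most $2^{n(r_0+r_2+I_b)}$ candidates with a wrong $m_0$. Each is typical with probability at most $2^{-n(I(F_0,F_2;Y_{k+2}|U,W)+I_b)}$. A candidate with only $m_2$ wrong is typical with probability at most $2^{-nI(F_2;Y_{k+2}|U,W,F_0)}$. By (5), the relay decodes reliably.

*Destination $k$, when $R_k>0$.* Let $\tau^\circ$ be the first state, in the order $\varnothing,\wedge,\mathrm{com}$, that minimizes $\Theta_{j\tau}+I_k(*,\tau)$. In these three cases, the destination decodes from side $j$ nothing, $\bar d$, or $(\bar d,m_1)$, respectively.

If $\mathbf H_{kj}=\mathbf 0$ then $\tau^\circ=\varnothing$. If $\mathbf H_{kk}=\mathbf 0$ then (6) forces $R_k=0$. So the destination has received all the final indices it needs.

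It decodes backwards. In each block it knows its own $(d,m_2)$, and also the index $d$ of side $j$ if $\tau^\circ\ne\varnothing$. It seeks its own $(\bar d,\bar m_2,m_1,m_3)$ and the chosen indices of side $j$ by joint typicality.

In any candidate, the correct codewords of side $k$ form a set $\mathcal A_\sigma$:

| Indices of side $k$ | $\sigma$ | Exponent of the number of candidates |
|---|---|---|
| $\bar d$ wrong | $\varnothing$ | $R_k-\Theta_\sigma+I_b$ |
| $\bar d$ right; $m_1,\bar m_2$ wrong | $\wedge$ | $R_k-\Theta_\sigma+I_b$ |
| $\bar d,m_1$ right; $\bar m_2$ wrong | com | $R_k-\Theta_\sigma+I_b$ |
| $\bar d,\bar m_2$ right; $m_1$ wrong | rel | $R_k-\Theta_\sigma$ |
| only $m_3$ wrong | $\vee$ | $R_k-\Theta_\sigma$ |
| all right | $*$ | $0$ |

Void states do not occur. Likewise, the correct codewords of side $j$ form a set $\mathcal A_\tau$ with $\tau$ no later than $\tau^\circ$, and the corresponding exponent is $\Theta_{j\tau^\circ}-\Theta_{j\tau}$.

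The wrong codewords played no part in selecting the bin indices. They are therefore independent of each other, of the correct codewords and of the output. So the probability that a candidate is typical decays with exponent
$$I_k(\sigma,\tau)-I_k(*,\tau^\circ).$$
In the first three rows the exponent is larger by $I_b$, because there $w$ is drawn independently of $v$. With $\Theta_{k*}=R_k$, decoding is reliable if
$$R_k-\Theta_{k\sigma}+\Theta_{j\tau^\circ}-\Theta_{j\tau}<I_k(\sigma,\tau)-I_k(*,\tau^\circ)$$
for every occurring $(\sigma,\tau)\ne(*,\tau^\circ)$.

For $\sigma=*$, this holds because $\tau^\circ$ is the first minimizer. For the other states, it follows from (6) and
$$\Theta_{j\tau^\circ}+I_k(*,\tau^\circ)\le\Theta_{j,\rm com}+I_k(*,\mathrm{com}).$$
A union bound over the blocks completes the proof. ∎

## Appendix D: Proof of Theorem 4 (Scalar Constant Gap)

Take the parameters supplied by Theorem 2, and fix $\delta\in[0,\kappa_1]$. User 2 sends only $F_1$ and $F_3$, with variances $1-\nu$ and $\nu$. Its layer rates are $r_0=r_2=0$ and $r_1=r+\delta$.

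We describe side 1 in the coordinates $(\xi,X_3)$ of (10), with the $F_i$ along $\mathbf e=(1,0)^T$. Its total covariance will be $\mathbf I$, which meets both power constraints.

Let $A_\sigma$ and $B_\sigma$ be the variances, given $\mathcal A_{1\sigma}$, of its contributions to $Y_1$ and $Y_2$. Thus $A_\varnothing=\|\mathbf a\|^2$ and $B_\varnothing=\|\mathbf c\|^2$. From now on $r_i$ and $\Theta_\sigma$ refer to side 1. The terms of (6) become
$$\Theta_\sigma+\min\{E_0(A_\sigma)-\delta,\ E_1(A_\sigma)\}\qquad\text{for }R_1,\tag{12}$$
$$D_\delta(B_\tau)-(\Theta_{\rm com}-\Theta_\tau)-\mathsf C[B_{\rm com}]\qquad\text{for }R_2.\tag{13}$$

We say that a term *loses at most* $\Delta$ if it is at least $R_k-\epsilon-\Delta$. It suffices to bound every loss and let $\epsilon\to0$. By (4a) with $\mu=1$, the term $\sigma=\varnothing$ loses at most $\kappa_1<\frac12$.

### A. Weak Relay Link: $g<1+c^2$

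Put $x_1=\max\{1,g\}$ and $x_2=x_1+c^2$. Take $W=0$, $F_2=0$, $V=F_0$ and $\operatorname{Cov}(U)=\operatorname{diag}(0,1)$. Give $F_0,F_1,F_3$ the variances
$$1-\frac1{x_1},\qquad\frac1{x_1}-\frac1{x_2},\qquad\frac1{x_2}.$$
Choose $r_2=0$, and choose $r_0,r_1\ge0$ so that
$$\Theta_\wedge=\Theta_{\rm rel}=\big(\phi(x_1)-\tfrac12\big)^+,\qquad\Theta_{\rm com}=\Theta_\vee=\big(\phi(x_2)-\tfrac12\big)^+.$$
Condition (5) reads $r_0\le\mathsf C[g]-\mathsf C[g/x_1]=\mathsf C[x_1]-\frac12$, which holds by (3).

*User 1.* We have $A_\wedge=A_{\rm rel}=a^2/x_1$ and $A_{\rm com}=A_\vee=a^2/x_2$. By (4b), these four terms of (12) lose at most $\frac12+\delta$.

*User 2.* We have $B_\wedge=c^2/x_1$, $B_{\rm com}=c^2/x_2<1$ and $\Theta_{\rm com}-\Theta_\wedge\le\phi(x_2)-\phi(x_1)$. By (4c) and (4d), the terms $\tau=\mathrm{com}$ and $\tau=\wedge$ lose at most $\frac12$. If $\Theta_{\rm com}=0$, then (4c) gives the same bound for $\tau=\varnothing$.

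Otherwise (3) gives $\Theta_{\rm com}\le s+\mathsf C[qx_1]-\frac12$. By (4e), the term $\tau=\varnothing$ then loses at most $\omega-\frac12+\kappa_1-\delta$, where
$$\omega=\mathsf C[qx_1]+\mathsf C[c^2/x_2].$$

All losses in this case are thus at most
$$\max\big\{\tfrac12+\delta,\ \omega-\tfrac12+\kappa_1-\delta\big\}.\tag{14}$$
Since $qx_1\le1$, we always have $\omega\le1$. More precisely,
$$2^{2\omega}=(1+q)(2-q)\le\tfrac94\quad\text{if }g\le1,$$
$$2^{2\omega}\le\Big(1+\frac g{c^2}\Big)\Big(1+\frac{c^2}{g+c^2}\Big)=2+\frac{\mathsf S_{31}}{\mathsf S_{21}}\quad\text{if }g>1.$$

If $\mathsf S_{31}\le\mathsf S_{21}$, then $g\le c^2$, so the present case applies for every $\rho$. Here $\omega\le\frac12\log3<0.793$, and $\delta=\frac1{16}$ makes (14) equal to $\frac9{16}$.

If $\mathsf S_{31}\le\mathsf S_{21}/2$, then $\omega\le\frac12\log\frac52<0.661$, and $\delta=0$ makes (14) equal to $\frac12$. This proves the last two assertions of the theorem.

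### B. Strong Relay Link: $g\ge1+c^2$

The relay now forwards private information, and the source must cancel it at destination 2. The next lemma shows that a little source power and a little binning suffice.

**Lemma 2.** Let $\beta=\max\{\frac78,q\}$. There are $U,W,F_0,V$ with
$$\operatorname{Cov}(U+W)=\operatorname{diag}(1-\beta,1),\qquad\operatorname{Var}(F_0)=\beta-q,\qquad I_b\le\tfrac12\log\tfrac87,$$
such that
$$\tfrac7{16}\mathbf K\preceq q\,\mathbf{ee}^T+\operatorname{Cov}(W+F_0\mathbf e\,|\,V)\preceq\mathbf K.\tag{15}$$

*Proof:* Since $(\mathbf K^{-1})_{11}=1/q$, the Schur complement formula gives $\mathbf K=q\,\mathbf{ee}^T+\mathbf{mm}^T$ for some vector $\mathbf m$. Since $\mathbf K\preceq\mathbf I$, we can write $\mathbf m=(\sqrt{1-q}\,v_1,v_2)^T$ with $v_1^2+v_2^2\le1$.

For independent standard Gaussians $\zeta_1,\zeta_2$, set
$$F_0=\sqrt{\beta-q}\,\zeta_1,\qquad W=\mathbf k\zeta_2,\qquad V=\sqrt{\beta-q}\,(\zeta_1+\zeta_2\tan\psi).$$
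It suffices to find $\mathbf k$ and $\psi\in(-\frac\pi2,\frac\pi2)$ with $\mathbf{kk}^T\preceq\operatorname{diag}(1-\beta,1)$, $\cos^2\psi\ge\frac78$, and
$$\mathbf k\cos\psi-\sqrt{\beta-q}\,\mathbf e\sin\psi=\tfrac{\sqrt7}4\mathbf m.\tag{16}$$
Indeed, $I_b=-\log\cos\psi$, and $U$ supplies the remaining covariance. The left side of (16) is the coefficient in $W+F_0\mathbf e$ of $\zeta_2\cos\psi-\zeta_1\sin\psi$, the component independent of $V$. So the conditional covariance in (15) is $\frac7{16}\mathbf{mm}^T$.

If $q\ge\frac78$, take $\psi=0$ and $\mathbf k=\frac{\sqrt7}4\mathbf m$.

Otherwise $\beta=\frac78$. Put $y=\sqrt{1-q/\beta}\in(0,1]$. Then
$$(1+y)^2-4(1-q)=\tfrac12(1-y)(1+5y)\ge0,$$
so $v=2\sqrt{1-q}\,v_1/(1+y)$ satisfies $|v|\le|v_1|$. Take
$$\sin\psi=-\frac v{\sqrt8},\qquad\mathbf k=\frac{\sqrt{7/8}}{\cos\psi}\Big(\frac v{\sqrt8},\ \frac{v_2}{\sqrt2}\Big)^T.$$
Then $\cos^2\psi\ge\frac78$ and $8k_1^2+k_2^2\le v^2+v_2^2/2\le1$, as required. The left side of (16) is $\big(\frac{\sqrt7}8(1+y)v,\ \frac{\sqrt7}4v_2\big)^T=\frac{\sqrt7}4\mathbf m$. Finally, $\psi\ne0$ implies $\mathbf k\ne\mathbf 0$, so $V$ has the form $F_0+\mathbf LW$. ∎

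Use these signals with $F_1=0$, $\operatorname{Var}(F_2)=q-1/g$ and $\operatorname{Var}(F_3)=1/g$. The right sides of (5) are $\mathsf C[gq]-\frac12$ and $L=\mathsf C[g\beta]-\frac12$, both nonnegative. Choose
$$r_0=\min\{(s-I_b)^+,L\},\qquad r_1=0,\qquad r_2=\min\{\mathsf C[gq]-\tfrac12,\ L-r_0\}.$$
The states $\wedge$ and com coincide, as do rel and $\vee$. Put $\Delta_1=\frac12\log\frac{16}7<0.597$.

*User 1.* By (3) and the monotonicity of $\phi$, we have $\phi(g)\le\min\{\mathsf C[g],\,s+\mathsf C[gq]\}$. Hence
$$\Theta_{\rm rel}\ge\min\big\{L,\ s-I_b+\mathsf C[gq]-\tfrac12\big\}\ge\phi(g)-\Delta_1.$$
Since $A_{\rm rel}=a^2/g$, inequality (4b) shows that the term $\sigma=\mathrm{rel}$ loses at most $\Delta_1+\delta$.

If $r_0=L$, then $\Theta_{\rm com}\ge\Theta_{\rm rel}$ and $A_{\rm com}\ge A_{\rm rel}$, so the term $\sigma=\mathrm{com}$ loses no more.

Otherwise $\Theta_{\rm com}\ge s$, and (15) gives $A_{\rm com}\ge\frac7{16}A$ with $A=\mathbf a^T\mathbf{Ka}$. Therefore
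$$E_0(A)\le E_0(A_{\rm com})+\Delta_1,\qquad E_1(A/2)+\kappa_2\le E_1(A_{\rm com})+\tfrac12\log\big(\tfrac87\cdot\tfrac73\big).$$
By (4a) with $\mu=2$, this term loses at most $\max\{\Delta_1+\delta,\ \frac12\log\frac83\}$.

*User 2.* By (15), $B_{\rm com}\le\mathbf c^T\mathbf{Kc}<1$. So the terms $\tau=\wedge,\mathrm{com}$ lose at most $\frac12$, by (4c).

For $\tau=\varnothing$, note that $\Theta_{\rm com}\le\max\{s,I_b\}$. If $\Theta_{\rm com}\le s$, then (4e) bounds the loss by $\frac12+\kappa_1-\delta$. If $\Theta_{\rm com}\le I_b$, then (4c) bounds it by $\frac12+I_b\le\Delta_1$.

### C. The Uniform Gap

By (14) with $\omega\le1$ and the preceding subsection, every loss in either case is at most
$$\max\big\{\Delta_1+\delta,\ \tfrac12+\kappa_1-\delta,\ \tfrac12\log\tfrac83\big\}.$$
For $\delta=0.117$, the first two entries are below $0.714$ and the third is below $0.708$. All are less than $5/7$. ∎

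## Appendix E: Proof of Theorem 5 (Vector Constant Gap)

Take the parameters supplied by Theorem 1. On each side let $\mathbf L=\mathbf 0$, and give $U,W,F_0,F_1,F_2,F_3$ the covariances
$$\tfrac16\mathbf\Sigma,\quad\tfrac16\mathbf K_{\rm com},\quad\tfrac16\mathbf Q,\quad\tfrac16\mathbf K_{\rm rel},\quad\tfrac16\mathbf Q',\quad\tfrac16\mathbf K_\vee.$$
Each is at most $\frac16\mathbf\Sigma$, so the power constraints hold. The last four are conditioned on the relay's input, so they are supported on the source's antennas.

By inspection, $\operatorname{Cov}(\underline X|\mathcal A_\sigma)\succeq\frac16\mathbf K_\sigma$ and $\operatorname{Cov}(\underline X|\mathcal A_\tau)\succeq\frac16\mathbf J_\tau$. So $I_k(\sigma,\tau)$ is at most $\frac N2\log6$ below the log-determinant in (2).

Next, $\operatorname{Cov}(\underline X|\mathcal A_{\rm com})\preceq\frac12\mathbf K_{\rm com}$, and in the Gaussian model of Section III-A,
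$$\mathbf H_{kj}\mathbf K_{j,\rm com}\mathbf H_{kj}^T=\operatorname{Cov}(Z_k|S_j)\preceq\mathbf I.$$
Hence $I_k(*,\mathrm{com})\le\frac N2\log\frac32$.

Similarly $\mathbf{GK}_{\rm rel}\mathbf G^T\preceq\mathbf I$, so the undecoded signal $F_1+F_3$ reaches the relay with covariance at most $\frac13\mathbf I$. Put $\Delta_2=\frac N2\log(6\cdot\frac43)=\frac{3N}2$. By (1), the right sides of (5) are at least $(t-s-\Delta_2)^+$ and $(u-\Delta_2)^+$. We may therefore choose
$$r_0=\min\{s+u-t,\ (u-\Delta_2)^+\},\qquad r_1=t-u,\qquad r_2=(u-\Delta_2)^+-r_0.$$

With these rates, $\Theta_{\rm com}-\Theta_\tau\le\lambda_\tau$ for all $\tau$, and $\Theta_\sigma\ge\theta_\sigma-\Delta_2$ for $\sigma=\varnothing,\mathrm{rel},\vee$. For the two remaining states there are two cases.

- If $r_0=s+u-t$, then $\Theta_\wedge=\theta_\wedge-N$ and $\Theta_{\rm com}=\theta_{\rm com}$. So $\Theta_\sigma\ge\theta_\sigma-\Delta_2$ holds for them too.
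- Otherwise $r_2=0$, so $\Theta_\wedge=\Theta_{\rm rel}$ and $\Theta_{\rm com}=\Theta_\vee$. The terms of (6) for $\wedge$ and com are then at least those for rel and $\vee$, because they condition on fewer signals.

Comparing (6) with (2), every term loses at most
$$\Delta_2+\tfrac N2\log6+\tfrac N2\log\tfrac32=\tfrac N2\log72.$$
Letting $\epsilon\to0$ completes the proof. ∎
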